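\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}
\def\ol{\overline}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\title{\Large\bf Martin Representation and Fatou Type Theorems\\
for Stable Processes with Singular Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The L\'evy measure of a nondegenerate symmetric $\alpha$-stable process in
$\R^d$ may be singular, as it is when the coordinates are independent. The
Harnack inequality and the boundary Harnack principle may then both fail, and
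the known proofs of the Martin representation and of the relative Fatou theorem
depend on them. In this paper we show that, for every such process and every
bounded $C^1$ open set, the Martin boundary and the minimal Martin boundary are
the Euclidean boundary, and the relative Fatou theorem holds in the mean. Both
results extend to all symmetric L\'evy processes of order $\alpha$ and to a large
class of non-smooth open sets. We then prove that the relative Fatou theorem
with ordinary non-tangential limits is valid for all nondegenerate symmetric
$\alpha$-stable processes in all bounded $C^{1,1}$ domains of $\R^d$ if and only
if $\alpha>2(d-1)/3$.
\end{abstract}

\section{Introduction}

The boundary behavior of harmonic functions of the rotationally invariant stable
process is well understood. However, the stable processes that arise as limits
of heavy-tailed random walks need not be rotationally invariant. For instance,
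$d$ independent one-dimensional symmetric $\alpha$-stable processes form a
process in $\R^d$, called cylindrical, whose generator is
$-\sum_i(-\partial_i^2)^{\alpha/2}$ and whose jumps are parallel to the axes. The
Harnack inequality fails for this process \cite{BC} and for many other stable
processes \cite{BS}, and the boundary Harnack principle fails with it. The
difficulties this creates for nonlinear problems are discussed in \cite{RW, DK}.
Much is nevertheless known about {\it bounded} solutions of the Dirichlet
problem. Their boundary regularity was obtained in \cite{RS1, RS2} for all stable
operators (see also \cite{FR}), and recently in \cite{GR} for all operators with
symbol comparable to $|\xi|^\alpha$. The Dirichlet heat kernel of the cylindrical
process was estimated in \cite{CHZ}.

The nonnegative harmonic functions of a process killed outside a bounded open
set $D$ are of a different nature, since they blow up at the boundary. In the
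rotationally invariant case they correspond to the finite measures on
$\partial D$. This was shown in \cite{B2, CS} for Lipschitz domains and in
\cite{SW} for $\kappa$-fat open sets. Arbitrary open sets were treated in
\cite{BKK}, truncated stable processes in \cite{KS}, and general classes of jump
processes in \cite{JK, KSV}. For operators with smooth symbols, solutions with
regular boundary data were constructed in \cite{G}. All these works require a
jump kernel with a well-behaved density. This leads to our first question: is the
Martin boundary Euclidean for an arbitrary nondegenerate symmetric stable
process, at least in smooth domains?

The relative Fatou theorem says that the ratio $u/h$ of two such functions has a
non-tangential limit at almost every point with respect to the Martin measure of
$h$. It goes back to Doob \cite{D} in classical potential theory. It was proved
in \cite{BD, MR, K} for the rotationally invariant stable process, in \cite{KS}
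for truncated stable processes, and in \cite{KL} for subordinate Brownian
motions. Each of these processes satisfies a Harnack inequality. Our second
question is: does the relative Fatou theorem hold without it? As far as we know,
neither question has been answered in the literature, even for the cylindrical
process in a ball.

In this paper we answer both. We work with symmetric L\'evy processes whose
exponent is comparable to $|\xi|^\alpha$ at infinity, with no further condition on
the L\'evy measure $\nu$, and with open sets that we call $\nu$-fat (Definition
\ref{d:fat}). Every bounded $C^1$ open set is $\nu$-fat for every such $\nu$. In
this generality we prove that the Martin boundary and the minimal Martin boundary
are Euclidean (Theorem \ref{t:martin}), and that the relative Fatou theorem holds
in the mean (Theorem \ref{t:mean}). For ordinary non-tangential limits there is a
threshold. If $\alpha>2(d-1)/3$, they exist for every nondegenerate symmetric
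$\alpha$-stable process in every bounded $C^{1,1}$ domain (Corollary
\ref{c:stable}). If $\alpha\le 2(d-1)/3$, they can fail to exist on a set of
positive surface measure, even for continuous $u$ and $h$ in a smooth convex
domain (Theorem \ref{t:counter}). So the threshold is $2/3$ in the plane and $4/3$
in $\R^3$, and for $d\ge4$ there are counterexamples for every $\alpha$. For an
individual process below the threshold we give only a sufficient condition
(Theorem \ref{t:point}). We also show that, in our Martin representation, $\nu$-fat
sets cannot be replaced by Lipschitz domains.

Our starting point is an idea of Kim and Song \cite{KS}, who also faced a process
without a boundary Harnack principle. They used the fact that this principle is
needed only for Green functions. They obtained it by treating the long jumps as a
perturbation, bounded by mean exit times, and by using the inequality
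$G_D(x,y)\ge c\,\E_x[\tau_D]\,\E_y[\tau_D]$. In \cite{KS} this is done at one scale
and yields a comparison with the rotationally invariant process. No such
comparison is available to us. We therefore prove the inequality at every scale
(Proposition \ref{p:key}), compare Green potentials with the mean exit time
itself, and let the Martin kernel converge in $L^1$ instead of pointwise.

Several other ingredients are borrowed. The summation in Lemma \ref{l:growth} is
that of \cite[Lemma 5]{B1}, the factorization in Lemma \ref{l:fact} is modeled on
\cite{BKK}, and the reduction of oscillation in Theorem \ref{t:holder} follows
\cite{B1, Si}. For stable processes in smooth sets, Theorem \ref{t:holder} is
essentially contained in \cite{RS1, RS2}. Proposition \ref{p:max} combines Doob's
argument \cite{D} with a version of the hitting estimate of \cite{K, KS}.

The plan of the paper is as follows. Section 2 introduces the processes and gives
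some interior estimates. Green potentials are estimated in Section 3, and the
Martin representation is deduced in Section 4. The two Fatou type theorems are
proved in Section 5. Section 6 contains the counterexamples.

We write $\rho_D(x)$ for the distance from $x$ to $\partial D$, $|E|$ for the
Lebesgue measure of $E$, and $U\Subset D$ when $U$ is open with compact closure in
$D$. The letters $c,c_1,c_2,\dots$ denote positive constants. They may depend on
the process and on $D$, and $c$ may change from line to line. The notation
$f\asymp g$ means that $f/g$ lies between two such constants.

\section{L\'evy Processes of Order $\alpha$}

We always assume $d\ge2$ and $\alpha\in(0,2)$. Let $X=(X_t,\P_x)$ be a L\'evy
process in $\R^d$ with a symmetric L\'evy measure $\nu$ and characteristic exponent
$$
\psi(\xi)=\int_{\R^d}(1-\cos(\xi\cdot v))\,\nu(dv).
$$

\begin{defn}
We say that $X$ has order $\alpha$ if $\psi(\xi)\asymp|\xi|^\alpha$ for $|\xi|\ge1$.
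\end{defn}

The process is symmetric $\alpha$-stable if
$\nu(E)=\int\!\int_0^\infty 1_E(t\theta)\,t^{-1-\alpha}\,dt\,\zeta(d\theta)$ for a finite
symmetric measure $\zeta$ on the unit sphere. It is nondegenerate if $\zeta$ is not
carried by a proper subspace, and then it has order $\alpha$. Truncations of such
processes also have order $\alpha$, and so do some processes with purely atomic
$\nu$.

From now on $X$ has order $\alpha$ and $D$ is a bounded open set. Only radii below
a fixed multiple of $1+{\rm diam}(D)$ will matter. For these, averaging $\psi$ over
$B(0,1/r)$ gives
\begin{equation}\label{e:nu}
\int\big(1\wedge |v|^2/r^2\big)\,\nu(dv)\le c\,r^{-\alpha}.
\end{equation}
Apply Dynkin's formula to a smooth function equal to $0$ on $B(z,r/2)$ and to $1$
off $B(z,r)$. By (\ref{e:nu}) we get, for every finite stopping time $T$,
\begin{equation}\label{e:dyn}
\P_x(X_T\notin B(z,r))\le c\,r^{-\alpha}\,\E_x[T],\qquad x\in B(z,r/2).
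\end{equation}
By Fourier inversion, $X_t-X_0$ has a smooth density $p_t$, and
\begin{equation}\label{e:p}
p_t(0)=\|p_t\|_\infty\asymp t^{-d/\alpha},\qquad
\|\nabla p_t\|_\infty\le c\,t^{-(d+1)/\alpha},\qquad t\le 1 .
\end{equation}

Let $U$ be a bounded open set and $\tau_U$ the first exit time from $U$. The killed
process $X^U$ has a symmetric transition density $p^U_t(x,y)\le p_t(x-y)$. Its
semigroup $P^U_t$ is strong Feller, is strongly continuous on $L^1(U)$, and maps
$L^1(U)$ boundedly into $C_b(U)$ (see \cite[Chapter 2]{CZ}). Put
$$
G_U(x,y):=\int_0^\infty p^U_t(x,y)\,dt,\qquad
G_Uf(x):=\int_U G_U(x,y)f(y)\,dy,\qquad s_U:=G_U1 .
$$
These functions are set equal to zero off $U$, and $s_U(x)=\E_x[\tau_U]$ on $U$.
Since $U$ is bounded, $s_U$ is bounded and $\|p^U_t\|_\infty$ decays exponentially.
Thus (\ref{e:dyn}), (\ref{e:p}) and $d>\alpha$ give
\begin{equation}\label{e:ball}
s_{B(z,r)}\ge c\,r^\alpha\quad\mbox{on }B(z,r/2),
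\end{equation}
\begin{equation}\label{e:large}
\int_{r^\alpha}^\infty\|p^D_t\|_\infty\,dt\le c\,r^{\alpha-d}.
\end{equation}
If $f\ge0$ vanishes on $\ol U$, the L\'evy system of $X$ yields
\begin{equation}\label{e:IW}
\E_x[f(X_{\tau_U})]=\int_U G_U(x,y)\int f(y+v)\,\nu(dv)\,dy,\qquad x\in U.
\end{equation}

Martin kernels need not be locally bounded (see Section 6), so we allow the value
$+\infty$ in the next definition.

\begin{defn}
A Borel function $u:\R^d\to[0,\infty]$ that is finite a.e.\ in $U$ is called
\begin{description}
\item{(1)} harmonic for $X$ in $U$ if $u(x)=\E_x[u(X_{\tau_V})]$ whenever
$x\in V\Subset U$;
\item{(2)} harmonic for $X^U$ if, in addition, $u=0$ off $U$;
\item{(3)} excessive in $U$ if $P^U_tu\uparrow u$ on $U$ as $t\downarrow0$.
\end{description}
\end{defn}

Excessive functions are set equal to zero off $U$. We use the following standard
facts about a function $u$ excessive in $U$ (see \cite[Chapter II]{BG}). It is
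lower semicontinuous in $U$, it is determined by its values a.e., and it is
excessive in every open subset of $U$. The process $u(X_t)1_{\{t<\tau_U\}}$ is a
supermartingale to which optional stopping applies. If $f\ge0$ and $G_Uf\le u$ on
$\{f>0\}$, then $G_Uf\le u$ everywhere; this is the maximum principle.

If $u$ is harmonic for $X$ in $U$, then it is excessive in $U$. Indeed, for
$x\in V\Subset U$ we have $P^V_tu(x)=\E_x[u(X_{\tau_V});\,t<\tau_V]\uparrow u(x)$ as
$t\downarrow0$, and $P^V_tu\uparrow P^U_tu$ as $V\uparrow U$ by quasi-left continuity.

\begin{lemma}\label{l:half}
There exists $\kappa_0\in(0,1)$ such that, for all unit vectors $e$ and all $r\le1$,
$$
\nu(\{v:\ |v|<r,\ v\cdot e>\kappa_0r\})\ge\kappa_0\,r^{-\alpha}.
$$
\end{lemma}

\pf Denote the left side by $I$. For $N\ge1$, symmetry and (\ref{e:nu}) give
$$
c_1N^\alpha r^{-\alpha}\le\psi(Ne/r)\le 4I+2\nu(|v|\ge r)
+\frac{N^2}{r^2}\int(|v|\wedge\kappa_0r)^2\,\nu(dv)
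\le 4I+c_2(1+N^2\kappa_0^{2-\alpha})r^{-\alpha}.
$$
Take $N$ large and then $\kappa_0$ small. \qed

\begin{lemma}\label{l:int}
There exist $L\ge4$ and $c>0$ such that $G_{B(a,Lr)}(x,y)\ge c\,r^{\alpha-d}$
whenever $Lr\le1$ and $x,y\in B(a,2r)$.
\end{lemma}

\pf Let $B=B(a,Lr)$. By the semigroup property and symmetry,
$$
p_t(x-y)-p^B_t(x,y)\le\|p_{t/2}\|_\infty\big(\P_x(\tau_B\le t/2)+\P_y(\tau_B\le t/2)\big).
$$
So (\ref{e:dyn}) and (\ref{e:p}) give
$p^B_t(x,y)\ge t^{-d/\alpha}(c_1-c_2\,rt^{-1/\alpha}-c_2\,t(Lr)^{-\alpha})$ for $t\le1$. For
large $L$, the bracket exceeds $c_1/2$ when
$\sqrt L\,r\le t^{1/\alpha}\le2\sqrt L\,r$. Integrate over these $t$. \qed

For $f\ge0$ and $\delta>0$, let $\omega_f(\delta):=\sup_y\delta^{-d}\int_{B(y,\delta)}f$.

\begin{lemma}\label{l:morrey}
For $f\ge0$ and $t\le1$ we have $\|p_t*f\|_\infty\le c\,\omega_f(t^{1/\alpha})$.
\end{lemma}

\pf Let $\delta=t^{1/\alpha}$. Write $X-X_0=Y+Z$, where $Y$ is the truncated process
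with L\'evy measure $\nu|_{B(0,\delta)}$ and $Z$ is independent of $Y$. By
(\ref{e:nu}), the exponent of $Y$ is at least $\psi-c/t$, so $Y_{t/2}$ has a density
bounded by $c\,\delta^{-d}$. For a unit vector $e$, (\ref{e:nu}) also gives
$$
\E\big[e^{e\cdot Y_{t/2}/\delta}\big]
=\exp\Big(\frac t2\int_{|v|<\delta}\big(\cosh(e\cdot v/\delta)-1\big)\nu(dv)\Big)\le c .
$$
Hence the density of $Y_t$ at $y$ is at most
$c\,\delta^{-d}\,\P(|Y_{t/2}|\ge|y|/2)\le c_1\delta^{-d}e^{-c_2|y|/\delta}$. Therefore
$\E[f(x+Y_t)]\le c\,\omega_f(\delta)$ for all $x$. Now condition on $Z_t$. \qed

\section{Green Potential Estimates in Bounded $\nu$-fat Open Sets}

An open set is $\kappa$-fat in the sense of \cite{SW} if, at each small scale $r$, it
contains a ball of radius $\kappa r$ within distance $r$ of each boundary point. We
require in addition that the process can jump into such balls at the natural rate.

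\begin{defn}\label{d:fat}
We say that $D$ is $\nu$-fat if there exist $\kappa,R\in(0,1)$ such that, for all
$z\in\ol D$ and $r\in(0,R]$, the set
$$
J(z,r):=\{v:\ \kappa r<|v|<r,\ B(z+v,\kappa r)\subset D\}
$$
satisfies $\nu(J(z,r))\ge\kappa\,r^{-\alpha}$.
\end{defn}

\begin{example}\label{ex}{\rm
(1) A bounded $C^1$ open set is $\nu$-fat for every process of order $\alpha$.
Indeed, if $R$ is small, then for each $z\in\ol D$ there is a unit vector $e$ such
that $\{z+v:|v|<2R,\ v\cdot e>\kappa_0|v|/4\}\subset D$. With $\kappa=\kappa_0/2$, the
set in Lemma \ref{l:half} is then contained in $J(z,r)$.

(2) Suppose that for each $\eps>0$ there is $c_\eps>0$ such that
$\nu(B(v,\eps r))\ge c_\eps r^{-\alpha}$ for $|v|\le r\le1/2$. Then every bounded
$\kappa$-fat open set is $\nu$-fat. This applies to the truncated processes of
\cite{KS}. By scaling and compactness it also applies to every stable process for
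which $\zeta$ has full support, however singular $\zeta$ may be.}
\end{example}

In Sections 3--5, $D$ is a bounded $\nu$-fat open set, not necessarily connected.
With $L$ from Lemma \ref{l:int}, put $A:=4L/\kappa$ and $r_0:=R/A$. We write
$$
D(z,r):=D\cap B(z,r),\qquad m_f(z,r):=r^{-d}\int_{D(z,r)}f,\qquad
s:=s_D,\qquad m:=m_s .
$$

\begin{prop}\label{p:key}
Let $z\in\ol D$ and $r\le r_0$. There is a set
$E\subset\{v: 2Lr<|v|<2Lr/\kappa\}$ such that every function $f$ excessive in
$D(z,Ar)$ satisfies
\begin{equation}\label{e:key1}
\int_E f(y+v)\,\nu(dv)\ge c\,r^{-\alpha}m_f(z,r),\qquad y\in B(z,r),
\end{equation}
and
\begin{equation}\label{e:key}
f\ge c\,r^{-\alpha}\,m_f(z,r)\,s_{D(z,r)} .
\end{equation}
\end{prop}

\pf The set $J(z,2Lr/\kappa)$ is a union of a bounded number of Borel sets of
diameter at most $r$. One of them, $E$, has $\nu(E)\ge c\,r^{-\alpha}$. Fix
$a\in z+E$ and let $B=B(a,Lr)$. Then $B\subset D(z,Ar)$, $\ol B$ is disjoint from
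$B(z,r)$, and $B(z,r)+E\subset B(a,2r)$. We apply (\ref{e:IW}) to $f1_{D(z,r)}$ and
keep only the jumps in $-E$. By the symmetry of $\nu$ and Lemma \ref{l:int}, for
$x\in B(a,2r)$,
$$
f(x)\ge\int_E\int_{D(z,r)}G_B(x,y+v)f(y)\,dy\,\nu(dv)\ge c\,m_f(z,r).
$$
This proves (\ref{e:key1}). Applying (\ref{e:IW}) with $U=D(z,r)$ then gives
(\ref{e:key}). \qed

Taking $f=G_D(\cdot,y)$ in (\ref{e:key}), we find
$$
G_D(x,y)\ge c\,r^{-d-\alpha}\,\E_x[\tau_{D(z,r)}]\,\E_y[\tau_{D(z,r)}],\qquad x,y\in D(z,r),
$$
which is a scale invariant form of \cite[Proposition 3.4]{KS}.

We note two further consequences for a function $f$ excessive in $D$. First,
$f\in L^1(D)$, by (\ref{e:key}) and the compactness of $\ol D$. Second, by
(\ref{e:ball}), for $z\in\ol D$ and $r\le r_0$,
\begin{equation}\label{e:wh}
f(x)\ge c\,\eps^\alpha\,m_f(z,r)\qquad\mbox{if }B(x,\eps r)\subset D(z,r).
\end{equation}
By Definition \ref{d:fat}, $D(z,r)$ contains a ball of radius $\kappa r/2$. We denote
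by $B_{z,r}$ the concentric ball of radius $\kappa r/4$. On $B_{z,r}$ we have
$s_{D(z,r)}\ge c\,r^\alpha$ and $f\ge c\,m_f(z,r)$.

\begin{lemma}\label{l:growth}
There exists $\beta\in(0,\alpha)$ such that, for $z\in\ol D$, $r\le r_0$ and $r'\ge r$,
\begin{equation}\label{e:growth}
m(z,r')\le c\,(r'/r)^\beta\,m(z,r).
\end{equation}
In particular, $m(z,r)\ge c\,r^\beta$.
\end{lemma}

\pf Let $r_k=\kappa^kr_0$, $a_k=r_k^{-\alpha}m(z,r_k)$ and $S_k=a_0+\dots+a_k$. The sets
$E$ that Proposition \ref{p:key} attaches to the radii $r_0,\dots,r_k$ are disjoint.
So (\ref{e:IW}) and (\ref{e:key1}) give $s\ge c\,S_k\,s_{D(z,r_k)}$. Integrating over
$B_{z,r_k}$, we get $a_k\ge c_1S_k$. Hence $S_k\ge(1+c_1)S_{k-1}$, and
$a_k\ge c_1(1+c_1)^{k-j}a_j$ for $j\le k$. Since $r^dm(z,r)$ increases with $r$, this
proves (\ref{e:growth}) for $r'\le r_0$. The remaining assertions hold because $m$
is bounded and $m(z,r_0)\ge c$. \qed

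The next estimate is of Carleson type. We claim it only for the mean exit time.

\begin{lemma}\label{l:carl}
For $z\in\ol D$, $y\in D$ and $r\le r_0$ we have
$s(y)\le c\,(1+|y-z|/r)^\beta\,m(z,r)$.
\end{lemma}

\pf Fix $\eps\in(0,r_0)$, and let $N$ be the supremum of $s(y)/m(y,r)$ over $y\in D$
and $r\in[\eps,r_0]$. It is finite by Lemma \ref{l:growth}. Let $r\in[\eps,r_0]$ and
$r'=r\vee|y-z|$. If $r'\le r_0$, then $s(y)\le Nm(y,r')\le2^dNm(z,2r')$. If $r'>r_0$,
we use $s(y)\le c\,m(z,r_0)$. In both cases (\ref{e:growth}) gives
\begin{equation}\label{e:c1}
s(y)\le c\,(N+1)(1+|y-z|/r)^\beta\,m(z,r).
\end{equation}
It remains to bound $N$ independently of $\eps$.

Let $z\in D$ and $t=\eta r^\alpha$ with $\eta\in(0,1)$. Then $s(z)\le t+\E_z[s(X_t)]$,
and $t\le c\,m(z,r)$. On $\{|X_t-z|<r\}$ we use (\ref{e:p}). On
$\{2^jr\le|X_t-z|<2^{j+1}r\}$ we use (\ref{e:c1}) and (\ref{e:dyn}). This gives
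$$
\frac{s(z)}{m(z,r)}\le c\,\eta^{-d/\alpha}+c\,\eta\,(N+1)\sum_{j\ge0}2^{j(\beta-\alpha)} .
$$
For a small fixed $\eta$ we obtain $N\le c+N/2$. \qed

\begin{lemma}\label{l:fact}
For $z\in\ol D$ and $r\le r_0$,
\begin{equation}\label{e:fact}
s\asymp r^{-\alpha}\,m(z,r)\,s_{D(z,r)}\quad\mbox{on }D(z,r/2).
\end{equation}
Moreover,
\begin{equation}\label{e:surv}
\E_y[\tau_D\wedge r^\alpha]\le c\,r^\alpha\,\frac{s(y)}{m(y,r)},\qquad y\in D.
\end{equation}
\end{lemma}

\pf The lower bound in (\ref{e:fact}) is (\ref{e:key}). For the upper bound, let
$U=D(z,r)$ and $x\in D(z,r/2)$, and write $s(x)=s_U(x)+\E_x[s(X_{\tau_U})]$. The first
term is as required because $r^{-\alpha}m(z,r)\ge c$. Exits into
$D(z,2r)\setminus B(z,r)$ contribute at most $c\,r^{-\alpha}m(z,r)s_U(x)$, by Lemma
\ref{l:carl} and (\ref{e:dyn}). By (\ref{e:IW}), Lemma \ref{l:carl} and (\ref{e:nu}),
the other exits contribute at most
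$$
c\,s_U(x)\,m(z,r)\int_{r\le|v|\le{\rm diam}(D)}(|v|/r)^\beta\,\nu(dv)
\le c\,r^{-\alpha}m(z,r)\,s_U(x).
$$
For (\ref{e:surv}), take $U=D(y,r)$. Then
$\tau_D\wedge r^\alpha\le\tau_U+r^\alpha1_{\{X_{\tau_U}\notin B(y,r)\}}$, and we apply
(\ref{e:dyn}) and (\ref{e:fact}). \qed

We can now prove a boundary Harnack principle for Green potentials.

\begin{thm}\label{t:holder}
There exist $c,\eta_0>0$ such that, for every Borel function $\phi$ with $|\phi|\le1$,
$$
\Big|\frac{G_D\phi(x)}{s(x)}-\frac{G_D\phi(y)}{s(y)}\Big|\le c\,|x-y|^{\eta_0},\qquad x,y\in D.
$$
\end{thm}

\pf Fix $z\in D$ and let $f=G_D\phi$, $K=4A$ and $\delta_k=K^{-k}\delta_0$, $k\in\Z$. The
numbers $\delta_0\le r_0$ and $\theta\in(K^{\beta-\alpha},1)$ will be chosen independently
of $z$ and $\phi$. It suffices to construct decreasing closed intervals $I_k$, equal
to $[-1,1]$ for $k\le0$ and of length $2\theta^k$ for $k\ge0$, such that $f/s\in I_k$ on
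$D(z,\delta_k)$.

Suppose that $I_k=[a,b]$ has been constructed for some $k\ge0$. Put
$r=2\delta_{k+1}$ and $V=D(z,\delta_k/2)=D(z,Ar)$. The functions $(f-as)/(b-a)$ and
$(bs-f)/(b-a)$ add up to $s$. So one of them, which we call $g$, satisfies
$m_g(z,r)\ge m(z,r)/2$. We have $g=G_D\tilde\phi$ with $|\tilde\phi|\le\theta^{-k}$, and
\begin{equation}\label{e:neg}
g^-\le(\theta^{-j}-1)\,s\quad\mbox{on }D(z,\delta_{k-j}),\qquad j\ge0 .
\end{equation}
On $V$ we can write $g=g_1-g_2$, where
$$
g_1(x)=G_V\tilde\phi^+(x)+\E_x[g^+(X_{\tau_V})],\qquad
g_2(x)=G_V\tilde\phi^-(x)+\E_x[g^-(X_{\tau_V})].
$$
The function $g_1$ is excessive in $V$ and $g_1\ge g$ there. By (\ref{e:key}) and
(\ref{e:fact}), $g_1\ge c_1s$ on $D(z,\delta_{k+1})$.

Since $g^-=0$ on $B(z,\delta_k)$, only long jumps enter the last term of $g_2$. By
(\ref{e:IW}), (\ref{e:neg}), Lemma \ref{l:carl} and (\ref{e:nu}),
$$
g_2\le\big(\theta^{-k}+c\,\Sigma(\theta)\,\delta_k^{-\alpha}m(z,\delta_k)\big)\,s_V,\qquad
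\Sigma(\theta):=\sum_{j\ge1}(\theta^{-j}-1)K^{j(\beta-\alpha)} .
$$
By (\ref{e:key}) and Lemma \ref{l:growth},
$s_V\le c\,\delta_k^{\alpha}\,s/m(z,\delta_k)\le c\,\delta_k^{\alpha-\beta}s$. Hence
$g_2\le c_2(\delta_0^{\alpha-\beta}+\Sigma(\theta))\,s$. The constants $c_1$ and $c_2$ do not
depend on $\delta_0$ or $\theta$, and $\Sigma(\theta)\to0$ as $\theta\uparrow1$. So we can choose
$\delta_0$ and $\theta$ such that $g\ge(1-\theta)s$ on $D(z,\delta_{k+1})$. We obtain $I_{k+1}$
by removing a fraction $1-\theta$ of $I_k$ at the appropriate end. \qed

\section{Martin Kernel and Martin Representation}

The Green function may be infinite off the diagonal, so we normalize it by its
integral instead of its value at a point. Define
$$
M_y(x):=\frac{G_D(x,y)}{s(y)},\qquad x,y\in D .
$$
Then $\|M_y\|_{L^1(D)}=1$. By the Martin compactification of $D$ we mean the closure
of $\{M_y:y\in D\}$ in $L^1(D)$. Taking the supremum over $\phi$ in Theorem
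\ref{t:holder}, we get
\begin{equation}\label{e:L1}
\|M_y-M_z\|_{L^1(D)}\le c\,|y-z|^{\eta_0}.
\end{equation}
Thus $z\mapsto M_z\in L^1(D)$ extends to $\ol D$, and (\ref{e:L1}) remains true there.

For $z\in\partial D$ we have $P^D_tM_z\le M_z$ a.e., and we always use the excessive
version $\lim_{t\downarrow0}P^D_tM_z$. Since $(x,z)\mapsto P^D_tM_z(x)$ is continuous,
$M_z(x)$ is jointly measurable. For a finite measure $\lambda$ on $\ol D$, the function
$$
M\lambda:=\int_{\ol D}M_z\,\lambda(dz)
$$
is excessive in $D$ and has integral $\lambda(\ol D)$.

For a function $u$ excessive in $D$, put
$$
\phi^u_t:=\frac{u-P^D_tu}t,\qquad \lambda^u_t(dx):=s(x)\,\phi^u_t(x)\,dx .
$$
Since $u\in L^1(D)$, we have $P^D_tu\to0$ as $t\to\infty$. Therefore
\begin{equation}\label{e:approx}
M\lambda^u_t=G_D\phi^u_t=\frac1t\int_0^tP^D_{t'}u\,dt'\ \uparrow\ u\qquad\mbox{as }t\downarrow0 .
\end{equation}

\begin{lemma}\label{l:trace}
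If $u=M\lambda$, then $\lambda^u_t\to\lambda$ weakly on $\ol D$ as $t\downarrow0$.
\end{lemma}

\pf By Fubini's theorem and bounded convergence, it suffices to treat $u=M_z$ with
$z\in\ol D$. By (\ref{e:approx}), the total mass of $\lambda^u_t$ increases to $1$. If
$z\in D$, then $\phi^u_t=(t\,s(z))^{-1}\int_0^tp^D_{t'}(z,\cdot)\,dt'$. We apply
(\ref{e:dyn}) with $T=\tau_D\wedge t'$, and then (\ref{e:surv}) and Lemma
\ref{l:growth}. For $t\le r_0^\alpha$ this gives
$$
\lambda^u_t(D\setminus B(z,\delta))\le c\,\delta^{-\alpha}\,\frac{\E_z[\tau_D\wedge t]}{s(z)}
\le c\,\delta^{-\alpha}\,t^{1-\beta/\alpha}.
$$
For fixed $t$, the measure $\lambda^{M_z}_t$ depends continuously on $z\in\ol D$ in
total variation, by (\ref{e:L1}). So the final bound also holds for $z\in\partial D$,
with $B(z,2\delta)$ on the left. Let $t\downarrow0$. \qed

\begin{lemma}\label{l:harm}
The function $M\lambda$ is harmonic for $X^D$ if and only if $\lambda(D)=0$.
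\end{lemma}

\pf Let $u=M\lambda$ and $U\Subset D$. For $x\in U$ we have
$G_D\phi^u_t(x)=G_U\phi^u_t(x)+\E_x[G_D\phi^u_t(X_{\tau_U})]$. Integrating over $U$ and
using (\ref{e:approx}), we get
$$
\int_U\big(u(x)-\E_x[u(X_{\tau_U})]\big)\,dx=\lim_{t\downarrow0}\int\frac{s_U}s\,d\lambda^u_t .
$$
Here $s_U/s\le1_U$, and $s_U/s$ is bounded away from zero on compact subsets of $U$.
By Lemma \ref{l:trace}, the limit is positive if $\lambda(U)>0$, and is zero if
$\lambda(D)=0$. In the latter case $u(x)=\E_x[u(X_{\tau_U})]$ for a.e.\ $x\in U$. Both
sides are excessive in $U$, so they agree everywhere in $U$. \qed

\begin{lemma}\label{l:comp}
If $\mu(D)=0$ and $M\mu\le M\lambda$ a.e., then $\mu\le\lambda$.
\end{lemma}

\pf Let $h=M\mu$ and $u=M\lambda$. Both are excessive, so $h\le u$ everywhere. If
$x\in U\Subset D$ and $u(x)<\infty$, then Lemma \ref{l:harm} and optional stopping give
$$
h(x)-P^U_th(x)=\E_x[h(X_{\tau_U});\,\tau_U\le t]\le\E_x[u(X_{\tau_U});\,\tau_U\le t]
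\le u(x)-P^U_tu(x).
$$
Letting $U\uparrow D$, we get $\lambda^h_t\le\lambda^u_t$. Now apply Lemma \ref{l:trace}. \qed

The following theorem answers our first question.

\begin{thm}\label{t:martin}
Suppose that $X$ has order $\alpha$ and that $D$ is a bounded $\nu$-fat open set, for
instance a bounded $C^1$ open set.
\begin{description}
\item{(1)} The map $z\mapsto M_z$ is a homeomorphism of $\ol D$ onto the Martin
compactification of $D$.
\item{(2)} The map $\lambda\mapsto u=M\lambda$ is a bijection from the finite measures on
$\ol D$ onto the functions excessive in $D$, and $\lambda$ is the weak limit of
$\lambda^u_t$.
\item{(3)} The harmonic functions for $X^D$ correspond exactly to the measures on
$\partial D$. The minimal ones are the positive multiples of $M_z$, $z\in\partial D$.
\end{description}
\end{thm}

\pf Lemma \ref{l:trace} shows that $\lambda\mapsto M\lambda$ is injective. Together with
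(\ref{e:L1}) this proves (1). Let $u$ be excessive in $D$. By (\ref{e:approx}) the
measures $\lambda^u_t$ have mass at most $\|u\|_{L^1(D)}$, so they converge weakly to
some $\lambda$ along a sequence $t\downarrow0$. For bounded $g$, the function
$z\mapsto\int gM_z$ is continuous on $\ol D$. Hence $\int gu=\int g\,M\lambda$ by
(\ref{e:approx}). So $u=M\lambda$, which proves (2). The first part of (3) is Lemma
\ref{l:harm}. By Lemma \ref{l:comp}, the correspondence between harmonic functions
and boundary measures preserves order in both directions. So the minimal harmonic
functions correspond to the point masses. \qed

We call $\lambda$ the Martin measure of $M\lambda$.

\section{Relative Fatou Type Theorems}

In this section $h=M\mu$ is a nonzero harmonic function for $X^D$. For a finite
measure $\lambda$ on $\ol D$, we write $d\lambda/d\mu$ for the density of its absolutely
continuous part. For $z\in\partial D$ and $r\le r_0$ we have
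\begin{equation}\label{e:Mlow}
m_{M_y}(z,r)\ge c\,\frac{r^{\alpha-d}}{m(z,r)},\qquad y\in\ol D\cap B(z,r/2).
\end{equation}
For $y\in D$ this follows from $\int_{D(z,r)}M_y\ge s_{D(z,r)}(y)/s(y)$ and
(\ref{e:fact}), and it extends to boundary points by (\ref{e:L1}). In particular,
$m_h(z,r)>0$ for every $z$ in the support of $\mu$.

\begin{prop}\label{p:max}
There is a constant $c$ such that, for every finite measure $\lambda$ on $\ol D$,
$$
\limsup_{r\to0}\frac{m_{M\lambda}(z,r)}{m_h(z,r)}\le c\,\frac{d\lambda}{d\mu}(z)
\qquad\mbox{for $\mu$-a.e. }z .
$$
\end{prop}

\pf Let $u=M\lambda$ and $a>0$. Let $\Gamma$ be the Borel set of those $z\in\partial D$ for
which
\begin{equation}\label{e:big}
m_u(z,r)>a\,m_h(z,r)
\end{equation}
holds for arbitrarily small $r$. We will show that $\lambda\ge c\,a\,\mu|_\Gamma$. The
proposition then follows by letting $a$ run through the positive rationals.

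Suppose that (\ref{e:big}) holds with $r\le r_0$. On $B_{z,r}$ we have
$u\ge c\,m_u(z,r)$. By Chebyshev's inequality, $h$ is at most a constant times
$m_h(z,r)$ on half of $B_{z,r}$. So, for a suitable $c_1$, the set
$F:=\{x\in D:u(x)\ge c_1a\,h(x)\}$ fills at least half of $B_{z,r}$.

Choose increasing compact sets $F_n\subset F$ with $|F\setminus F_n|\to0$. Put
$$
T_n:=\inf\{t\ge0:X_t\in F_n\},\qquad H_nf(x):=\E_x[f(X_{T_n});\,T_n<\tau_D].
$$
If $f$ is excessive in $D$, then $H_nf$ increases to a function $Hf\le f$. Since
$X_{T_n}\in F$,
\begin{equation}\label{e:sweep}
u\ge Hu\ge c_1a\,Hh=c_1a\int HM_z\,\mu(dz).
\end{equation}

Now fix $z\in\Gamma$ and $r\le r_0$ satisfying (\ref{e:big}). For large $n$, the set
$E=F_n\cap B_{z,r}$ has $|E|\ge|B_{z,r}|/3$. By (\ref{e:wh}) and (\ref{e:Mlow}),
$M_z\ge c\,r^{\alpha-d}/m(z,r)$ on $E$. By (\ref{e:large}), $G_D1_E\le c\,r^\alpha$. So the
maximum principle gives
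$$
M_z\ge\frac{c}{r^d\,m(z,r)}\,G_D1_E\quad\mbox{on }D .
$$
Since $E\subset F_n$, we have $H_nG_D1_E=G_D1_E=\int_EM_y\,s(y)\,dy$. Also
$s\ge c\,m(z,r)$ on $E$. Therefore
$$
HM_z\ge\frac{c_2}{|E|}\int_EM_y\,dy .
$$
Letting $r\to0$ and using (\ref{e:L1}), we get $HM_z\ge c_2M_z$ a.e. By
(\ref{e:sweep}) and Fubini's theorem, $u\ge c_1c_2\,a\,M(\mu|_\Gamma)$ a.e. Lemma
\ref{l:comp} completes the proof. \qed

\begin{thm}\label{t:mean}
Suppose that $X$ has order $\alpha$ and that $D$ is a bounded $\nu$-fat open set. Let
$h$ be a nonzero harmonic function for $X^D$ with Martin measure $\mu$. Let $u$ be
harmonic for $X$ in $D$, or merely excessive in $D$. Write $u1_D=M\lambda$ and
$\varphi=d\lambda/d\mu$. Then, for $\mu$-a.e.\ $z\in\partial D$,
$$
\lim_{r\to0}\ \frac{\int_{D\cap B(z,r)}|u-\varphi(z)h|}{\int_{D\cap B(z,r)}h}=0 .
$$
\end{thm}

\pf Put $u_z:=M|\lambda-\varphi(z)\mu|$, so that $|u-\varphi(z)h|\le u_z$ at all points of
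$D$ where $u$ and $h$ are finite. For rational $q$ we have
$u_z\le M|\lambda-q\mu|+|\varphi(z)-q|\,h$. Apply Proposition \ref{p:max} to the countably
many measures $|\lambda-q\mu|$. For $\mu$-a.e.\ $z$ we find that
$\limsup_{r\to0}m_{u_z}(z,r)/m_h(z,r)\le c\,|\varphi(z)-q|$ for every rational $q$. Hence
\begin{equation}\label{e:uz}
\lim_{r\to0}\frac{m_{u_z}(z,r)}{m_h(z,r)}=0\qquad\mbox{for $\mu$-a.e. }z,
\end{equation}
and the theorem follows. \qed

To pass from means to pointwise limits, we prove a Harnack inequality for the
harmonic functions that vanish off $D$. It can hold when the usual Harnack
inequality does not. Let $\beta\in(0,\alpha)$ be any exponent for which (\ref{e:growth})
holds. Let $\gamma\ge0$ be such that
\begin{equation}\label{e:gamma}
\nu(B(v,\delta))\le c\,(\delta/r)^\gamma\,\nu(B(v,r)),\qquad 0<\delta\le r\le1\wedge(|v|/2).
\end{equation}
This condition is modeled on the $\gamma$-measures and the relative Kato condition
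of \cite{BS}. In the next three statements we assume that
\begin{equation}\label{e:cond}
\gamma+2\alpha>d+\beta,
\end{equation}
and we fix $b$ with $(d-\gamma-\alpha)^+<b<\alpha-\beta$.

\begin{lemma}\label{l:abs}
Let $y_0\in\R^d$ and $r\le r_0$. Suppose that $f\ge0$ vanishes off $B(y_0,r)$ and that
$\omega_f(\delta)\le(r/\delta)^b$ for $\delta\le r$. Then every function $u$ excessive in $D$
satisfies $\int fu\le c\int_{B(y_0,2r)}u$.
\end{lemma}

\pf Let $y\in D\cap B(y_0,r)$. By the semigroup property,
$$
G_Df(y)\le2\int_0^\infty\P_y(\tau_D>t)\,\|P^D_tf\|_\infty\,dt .
$$
If $t=\delta^\alpha\le r^\alpha$, then (\ref{e:surv}), (\ref{e:growth}) and Lemma
\ref{l:morrey} give
$$
\P_y(\tau_D>t)\le c\,\Big(\frac r\delta\Big)^\beta\frac{s(y)}{m(y,r)},\qquad
\|P^D_tf\|_\infty\le c\,\Big(\frac r\delta\Big)^b .
$$
For $t>r^\alpha$ we use the first of these bounds with $\delta=r$, together with
(\ref{e:large}) and $\int f\le r^d$. Since $b+\beta<\alpha$, we obtain, by (\ref{e:fact}),
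$$
G_Df(y)\le c\,r^\alpha\frac{s(y)}{m(y,r)}\le c\,s_{D(y,r)}(y)\le c\,G_D1_{B(y_0,2r)}(y).
$$
By the maximum principle, $G_Df\le c\,G_D1_{B(y_0,2r)}$ on all of $D$. Integrate this
against $\phi^u_t$, and use the symmetry of $G_D$ and (\ref{e:approx}). \qed

\begin{lemma}\label{l:tail}
If $u$ is excessive in $D$, $r\le r_0$ and $B(x,21r)\subset D$, then
$$
\E_x\big[u(X_{\tau_{B(x,r)}});\ |X_{\tau_{B(x,r)}}-x|>21r\big]\le c\,r^{-d}\int_{B(x,16r)}u .
$$
\end{lemma}

\pf Let $B=B(x,r)$. By (\ref{e:IW}), the left side equals
$$
I:=\int_{|y-x|>21r}u(y)k(y)\,dy,\qquad\mbox{where }k(y):=\int G_B(x,y-v)\,\nu(dv).
$$
Cover $\{|y-x|>21r\}$ by balls $B(y_i,r)$ with centers in this set, in such a way
that the balls $B(y_i,2r)$ have bounded overlap. Put $n_i=\nu(B(y_i-x,6r))$.

Fix $y\in B(y_i,2r)$ and $\delta\le r$. By Fubini's theorem,
$$
\delta^{-d}\int_{B(y,\delta)}k=G_BF(x),\qquad\mbox{where }
F(w):=\delta^{-d}\,\nu(B(y-w,\delta))\,1_B(w).
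$$
Let $\delta'\le r$. The integral of $F$ over $B(w,\delta')$ vanishes unless
$w\in B(x,2r)$. In that case it is at most
$c\,\delta^{-d}(\delta\wedge\delta')^d\,\nu(B(y-w,\delta+\delta'))$, and $y-w$ is within $4r$ of
$y_i-x$. So (\ref{e:gamma}), with the radii $\delta+\delta'\le2r$, gives
$$
\omega_F(\delta')\le c\,n_ir^{-d}\Big(\frac r{\delta\vee\delta'}\Big)^{d-\gamma}
\le c\,n_ir^{-d}\Big(\frac r\delta\Big)^b\Big(\frac r{\delta'}\Big)^{(d-\gamma-b)^+}.
$$
Since $(d-\gamma-b)^+<\alpha$, Lemma \ref{l:morrey} and (\ref{e:large}) yield
$$
G_BF(x)\le c\int_0^{r^\alpha}\omega_F(t^{1/\alpha})\,dt+c\,r^\alpha\omega_F(r)
\le c\,n_i\,r^{\alpha-d}(r/\delta)^b .
$$

Thus Lemma \ref{l:abs} applies to a multiple of $k1_{B(y_i,r)}$. Let
$\tilde u=u1_{B(x,19r)^c}$. Since $n_i\le\nu(B(y-x,8r))$ for $y\in B(y_i,2r)$,
\begin{align*}
I&\le c\,r^{\alpha-d}\sum_in_i\int_{B(y_i,2r)}u
\ \le\ c\,r^{\alpha-d}\int\tilde u(y)\,\nu(B(y-x,8r))\,dy\\
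&=c\,r^{\alpha-d}\int_{B(x,8r)}\int\tilde u(w+v)\,\nu(dv)\,dw .
\end{align*}
Let $B'=B(x,16r)$. By (\ref{e:ball}) and (\ref{e:IW}), the last expression is at most
$$
c\,r^{-d}\int_{B'}\E_w[\tilde u(X_{\tau_{B'}})]\,dw\le c\,r^{-d}\int_{B'}u .
$$
\qed

\begin{prop}\label{p:harnack}
If $u$ is harmonic for $X^D$, $x_0\in D$ and $\delta\le\rho_D(x_0)\wedge r_0$, then
$$
u\asymp m_u(x_0,\delta)\quad\mbox{on }B(x_0,\delta/4).
$$
\end{prop}

\pf The lower bound is (\ref{e:wh}). For the upper bound, suppose that $r\le r_0$ and
$B(x,21r)\subset D$. Let $\tau=\tau_{B(x,r)}$ and $t=\eta r^\alpha$ with $\eta\in(0,1)$. From
$u(x)=\E_x[u(X_{\tau\wedge t})]$, (\ref{e:p}) and Lemma \ref{l:tail} we get
\begin{equation}\label{e:sub}
u(x)\le c\,\eta^{-d/\alpha}r^{-d}\int_{B(x,16r)}u+\int u(x+y)\,\pi_r(dy),
\end{equation}
where $\pi_r$ is the law of $X_\tau-x$ on the event $\{\tau\le t,\ |X_\tau-x|\le21r\}$. This
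measure does not depend on $x$, and its mass is at most $c\,\eta$ by (\ref{e:dyn}).

Let $u_\eps$ be a mollification of $u$ at a scale $\eps<\delta/4$. It is bounded, because
$u$ is integrable. For $x\in B(x_0,\delta/2)$ put $\ell(x)=\delta/2-|x-x_0|$, and let $N$ be
the supremum of $\ell^du_\eps$ over this ball. By translation invariance,
(\ref{e:sub}) holds for $u_\eps$ at $x$ with $r=\ell(x)/42$. On the closure of
$B(x,21r)$ we have $\ell\ge\ell(x)/2$. Hence
$$
N\le c\,\eta^{-d/\alpha}\int_{B(x_0,\delta)}u+c\,\eta\,N .
$$
Fix a small $\eta$ and let $\eps\to0$. We get $u\le c\,m_u(x_0,\delta)$ a.e.\ on
$B(x_0,\delta/4)$, and then everywhere on this ball by lower semicontinuity. \qed

For $z\in\partial D$ and $\Lambda>1$, define the Stolz set
$S^\Lambda_z:=\{x\in D:|x-z|<\Lambda\rho_D(x)\}$. It accumulates at $z$ when $\Lambda\ge1/\kappa$.

\begin{thm}\label{t:point}
Suppose that $X$ has order $\alpha$, that $D$ is a bounded $\nu$-fat open set, and that
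(\ref{e:growth}) and (\ref{e:gamma}) hold with $\beta\in(0,\alpha)$ and
$\gamma+2\alpha>d+\beta$. Let $u$ and $h\not\equiv0$ be harmonic for $X^D$, with Martin
measures $\lambda$ and $\mu$. Then, for $\mu$-a.e.\ $z\in\partial D$ and every $\Lambda\ge1/\kappa$,
\begin{equation}\label{e:nt}
\lim_{S^\Lambda_z\ni x\to z}\frac{u(x)}{h(x)}=\frac{d\lambda}{d\mu}(z).
\end{equation}
\end{thm}

\pf By Proposition \ref{p:harnack}, $u$ and $h$ are finite. Let $z$ satisfy
(\ref{e:uz}), let $x\in S^\Lambda_z$ be close to $z$, and put $r=2|x-z|$. Then
$B(x,\rho_D(x))\subset D(z,r)$ and $\rho_D(x)\ge r/(2\Lambda)$. The function $u_z$ is harmonic
for $X^D$. So Proposition \ref{p:harnack} and (\ref{e:wh}) give
$$
\Big|\frac{u(x)}{h(x)}-\varphi(z)\Big|\le\frac{u_z(x)}{h(x)}
\le c\,\Lambda^{d+\alpha}\,\frac{m_{u_z}(z,r)}{m_h(z,r)},
$$
which tends to zero as $x\to z$. \qed

\begin{cor}\label{c:stable}
If $\alpha>2(d-1)/3$, then the conclusion of Theorem \ref{t:point} holds for every
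nondegenerate symmetric $\alpha$-stable process in $\R^d$ and every bounded $C^{1,1}$
domain $D$.
\end{cor}

\pf Let $2\delta\le r\le|v|/2$. A ray from the origin that meets $B(v,\delta)$ does so in
a segment of length at most $2\delta$, and it meets $B(v,r)$ in a segment of length at
least $r$. On the latter segment $t^{-1-\alpha}\asymp|v|^{-1-\alpha}$. So (\ref{e:gamma})
holds with $\gamma=1$.

For every nondegenerate symmetric $\alpha$-stable process and every bounded $C^{1,1}$
domain, the $C^{\alpha/2}$ boundary estimate and the Hopf lemma give
\begin{equation}\label{e:sharp}
s\asymp\rho_D^{\alpha/2}\quad\mbox{on }D;
\end{equation}
see \cite{RS1} and \cite[Propositions 2.6.4 and 2.6.6]{FR}. Hence
$m(z,r)\asymp(\rho_D(z)+r)^{\alpha/2}$ for $r\le r_0$, and (\ref{e:growth}) holds with
$\beta=\alpha/2$. Condition (\ref{e:cond}) now reads $3\alpha/2>d-1$. \qed

\section{Counterexamples}

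In this section $X$ is the cylindrical process, so that
$\psi(\xi)=\sum_i|\xi_i|^\alpha$. We write $x=(x',x_d)$ and $Q=(-1,1)^{d-1}$. Let $q_t$ be
the transition density of the first $d-1$ coordinates, and $q^Q_t$ the density of
the same process killed outside $Q$. Let $k^I_t$ be the density of one coordinate
killed outside $I$, where $I$ is a fixed open interval or half-line. By
\cite[Theorem 1.1]{CKS}, for $t\le2$ and $a,a'\in I$,
\begin{equation}\label{e:CKS}
k^I_t(a,a')\asymp\Big(1\wedge\frac{\rho_I(a)^{\alpha/2}}{\sqrt t}\Big)
\Big(1\wedge\frac{\rho_I(a')^{\alpha/2}}{\sqrt t}\Big)
\Big(t^{-1/\alpha}\wedge\frac t{|a-a'|^{1+\alpha}}\Big).
\end{equation}
We first show that the range of $\alpha$ in Corollary \ref{c:stable} cannot be enlarged.

\begin{thm}\label{t:counter}
Suppose that $\alpha\le2(d-1)/3$. Let $D$ be a bounded smooth convex domain with
$(-2,2)^{d-1}\times(0,2)\subset D\subset\{x_d>0\}$. Let $\sigma$ be the surface measure on
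$Q\times\{0\}$, and let $h=M\sigma$ and $\Lambda\ge2\sqrt d$. Then $h$ is continuous in $D$, and
there is a nonnegative $f\in L^1(\sigma)$ such that $u=M(f\sigma)$ is continuous in $D$
and
$$
\liminf_{S^\Lambda_z\ni x\to z}\frac{u(x)}{h(x)}<\limsup_{S^\Lambda_z\ni x\to z}\frac{u(x)}{h(x)}=\infty
$$
for $\sigma$-a.e.\ $z\in[-\frac12,\frac12]^{d-1}\times\{0\}$.
\end{thm}

\pf For a bounded function $g\ge0$ on $Q$, let $U_g=M(g\sigma)$. By (\ref{e:L1}), $U_g$ is
the limit in $L^1(D)$, as $\eta\downarrow0$, of
$$
\int_Q\frac{g(y')}{s(y',\eta)}\int_0^\infty p^D_t(\cdot,(y',\eta))\,dt\,dy' .
$$
If the time integral is restricted to $(0,T)$, the limit is $U_g-P^D_TU_g$. We have
$s(y',\eta)\asymp\eta^{\alpha/2}$ by (\ref{e:sharp}). By the independence of the
coordinates, $q^Q_t\,k^{(0,2)}_t\le p^D_t\le q_t\,k^{(0,\infty)}_t$. So (\ref{e:CKS}) gives,
for $T\le1$ and a.e.\ $x$,
\begin{align}
U_g(x)-P^D_TU_g(x)&\le c\int_0^T(q_t*g)(x')\;t^{-1/2}
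\big(t^{-1/\alpha}\wedge t\,x_d^{-1-\alpha}\big)\,dt,&&x\in D,\label{e:up}\\
U_g(x)&\ge c\,x_d^{-1-\alpha}\int_0^{x_d^\alpha}t^{1/2}\int_Qq^Q_t(x',y')g(y')\,dy'\,dt,
&&x\in Q\times(0,1).\label{e:low}
\end{align}
The right sides and $P^D_TU_g$ are continuous, and $U_g$ is lower semicontinuous. So
(\ref{e:up}) holds at every point. It shows that $P^D_TU_g\to U_g$ locally uniformly
as $T\downarrow0$. Hence $U_g$ is continuous, and (\ref{e:low}) also holds at every
point. Note that $P^D_1U_g\le c\,\|g\|_{L^1(Q)}$. Taking $g=1$ and $T=1$, we see that $h$
is continuous and
\begin{equation}\label{e:h}
h(x)\le c\,x_d^{\alpha/2-1}.
\end{equation}

Since $q_t(0)=c\,t^{-(d-1)/\alpha}$ and $(d-1)/\alpha\ge3/2$,
$$
Z(\eps):=\int_0^1t^{1/2}q_{t+\eps}(0)\,dt\to\infty\qquad\mbox{as }\eps\downarrow0 .
$$
For $n\ge1$ put $\delta=2^{-n}$, $N_n=\delta\Z^{d-1}\cap[-\frac12,\frac12]^{d-1}$ and
$$
f_n:=\frac{\delta^\alpha}{Z(\eps)}\sum_{a\in N_n}q^Q_\eps(a,\cdot).
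$$
We claim that, if $\eps=\eps_n\in(0,1)$ is small enough, then
\begin{equation}\label{e:three}
\|f_n\|_{L^1(Q)}\le\delta^\alpha,\qquad
\int_0^{\delta^\alpha}t^{1/2}q_{t+\eps}(0)\,dt\ge\frac{Z(\eps)}2,\qquad
\sup_{x'}\int_0^1t^{1/2}(q_t*f_n)(x')\,dt\le2\delta^\alpha .
\end{equation}
The first two bounds follow from $Z(\eps)\to\infty$. The integral in the third is at
most
$$
\delta^\alpha\sum_{a\in N_n}\frac1{Z(\eps)}\int_0^1t^{1/2}q_{t+\eps}(x'-a)\,dt .
$$
At most one $a$ satisfies $|x'-a|<\delta/2$, and its term in the sum is at most $1$. By
scaling, $\sup_{|y'|\ge\delta/2}q_t(y')/q_t(0)\to0$ as $t\downarrow0$. Since $Z(\eps)\to\infty$,
each of the other terms tends to zero with $\eps$, uniformly in $x'$. This proves
(\ref{e:three}).

Let $f=\sum_nf_n$ and $u=M(f\sigma)=\sum_nU_{f_n}$. By (\ref{e:three}), $f\in L^1(\sigma)$. By
(\ref{e:up}) and (\ref{e:three}), $U_{f_n}(x)\le c\,2^{-n\alpha}x_d^{-1-\alpha}$. So the series
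converges locally uniformly, and $u$ is continuous. For $a\in N_n$ and $t\le2$,
(\ref{e:CKS}) gives $q^Q_t(a,a)\ge c\,q_t(0)$. Thus (\ref{e:low}) and (\ref{e:three}) give
$u(a,2^{-n})\ge c\,2^n$. By (\ref{e:h}),
$$
\frac{u(a,2^{-n})}{h(a,2^{-n})}\ge c\,2^{n\alpha/2},\qquad a\in N_n .
$$
For every $z\in[-\frac12,\frac12]^{d-1}\times\{0\}$ and every $n$, the set $S^\Lambda_z$
contains one of these points. So the upper limit is infinite.

Finally, for small $r$ the ball $B((z',r),r/4)$ lies in $S^\Lambda_z$, and
$h\ge c\,m_h(z,2r)$ on it by (\ref{e:wh}). So Theorem \ref{t:mean} shows that the lower
limit is at most $f(z)<\infty$ for $\sigma$-a.e.\ $z$. \qed

The proof of (\ref{e:low}) also applies, for a.e.\ $x$, when $g\sigma$ is replaced by a
point mass. It shows that, for $\alpha\le2(d-1)/3$ and $z\in Q\times\{0\}$, the minimal
harmonic function $M_z$ is unbounded near every point of the segment
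$\{z'\}\times(0,1)$.

We end by showing that Theorem \ref{t:martin} does not extend to all Lipschitz
domains. In the following domain the origin carries no Martin measure.

\begin{prop}
Let $d\ge3$ and $x_1=(5,0,\dots,0)$. Let $D$ be a bounded Lipschitz domain such that
$D\cap(-2,2)^d=(0,2)^d$ and $x_1\in D$. Then every harmonic function $h$ for $X^D$
satisfies
$$
\lim_{r\to0}\ \sup_{t>0}\ \lambda^h_t\big((0,r)^d\big)=0 .
$$
\end{prop}

\pf Take $\delta$ so small that $L\delta\le1$ and $B(x_1,L\delta)\Subset D$. Take
$x\in B(x_1,\delta)$ with $h(x)<\infty$. By (\ref{e:IW}) and Lemma \ref{l:int},
$$
h(x)\ge c\,\delta^{\alpha-d}\,\nu(B(-x_1,\delta))\int_{B(0,\delta)}h .
$$
Since $x_1$ lies on an axis, $\nu(B(-x_1,\delta))>0$. So $h$ is integrable near the origin.

Let $C_r=(0,r)^d$ with $r$ small, and let $x\in C_r$. By (\ref{e:dyn}),
$s(x)\le c\,s_{C_2}(x)$. Put $\Pi(t)=\prod_i(1\wedge x_i^{\alpha/2}t^{-1/2})$, where the product
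runs over the coordinates of $x$. By independence, (\ref{e:CKS}) and scaling,
$$
s_{C_2}(x)\le c\int_0^\infty\Pi(t)\,dt,\qquad s_{C_{2r}}(x)\ge c\int_0^{2r^\alpha}\Pi(t)\,dt .
$$
For $t\ge r^\alpha$, $\Pi(t)$ is a multiple of $t^{-d/2}$. As $d\ge3$, the two integrals are
comparable. Thus $s\le c\,s_{C_{2r}}\le c\,G_D1_{C_{2r}}$ on $C_r$, with $c$ independent of $r$.
Since $h$ is excessive, $G_D\phi^h_t\le h$, and so
$$
\lambda^h_t(C_r)\le c\int\phi^h_t\;G_D1_{C_{2r}}\le c\int_{C_{2r}}h .
$$
The right side tends to zero with $r$. \qed

\end{document}
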